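\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BF}{\mathcal{BF}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Resolvents and regularity of subordinated semigroups]
{Regularity of subordinated semigroups via two-sided resolvent estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $-A$ generate a bounded $C_0$-semigroup and let $\psi$ be a Bernstein function. We show that for $\re\lambda\ge0$ the norm of $(\lambda+\psi(A))^{-1}$ is comparable to the supremum of $|\lambda+\psi|^{-1}$ over a curve determined by the resolvent of $A$. This holds for every $\psi$ on Hilbert spaces, and on every Banach space if $\psi$ has a decreasing L\'evy density, in particular if $\psi$ is complete. It yields a necessary and sufficient condition on the pair $(\psi,A)$ for $-\psi(A)$ to generate a holomorphic semigroup. We also solve the permanence problem for differentiable semigroups. All subordinates of a semigroup are differentiable only if it is holomorphic, and a Bernstein function without drift preserves differentiability only if it makes every bounded semigroup differentiable.
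\end{abstract}

\maketitle

\section{Introduction}

Bernstein functions describe the random changes of time that respect the semigroup law. They are therefore a standard source of new operator semigroups in analysis and probability, the fractional powers of a generator being the best known instance. A basic problem is to tell how regular the new semigroup is from what is known about the old one and about the function. This paper deals with that problem for holomorphy and for differentiability.

Recall that a smooth function $\psi:(0,\infty)\to[0,\infty)$ is a \emph{Bernstein function} if $(-1)^{n-1}\psi^{(n)}\ge0$ for all $n\ge1$. By a theorem of Bochner, these are exactly the functions for which
\begin{equation}\label{bochner}
e^{-t\psi(x)}=\int_0^\infty e^{-sx}\,\mu_t(ds),\qquad x>0,\quad t\ge0,
\end{equation}
with a vaguely continuous convolution semigroup $(\mu_t)_{t\ge0}$ of subprobability measures on $[0,\infty)$, called a subordinator. If $(e^{-tA})_{t\ge0}$ is a bounded $C_0$-semigroup on a Banach space $X$, then so is the \emph{subordinated} semigroup
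\begin{equation}\label{subord}
e^{-t\psi(A)}:=\int_0^\infty e^{-sA}\,\mu_t(ds),\qquad t\ge0,
\end{equation}
and $-\psi(A)$ denotes its generator.

Two reasons for the holomorphy of \eqref{subord} have been studied. The first is holomorphy of $(e^{-tA})_{t\ge0}$. Kishimoto and Robinson \cite{KR} asked whether this is enough for every $\psi$. After partial results in \cite{BBL}, Gomilko and Tomilov \cite{GT} proved that it is, with no loss of angle. They gave a short proof of the permanence of holomorphy, based on Yosida's theorem, in \cite{GTY}. Further proofs can be found in \cite{BGT17} and \cite{BGT23}.

The second reason lies in $\psi$ alone. Carasso and Kato \cite{CK} described, in terms of $(\mu_t)_{t\ge0}$, the functions that make every bounded semigroup holomorphic. They showed that such a function maps the right half-plane into a shifted sector of half-angle less than $\pi/2$. Sufficient conditions were given in \cite{Fuj}, \cite{Mir} and \cite{GT}. In particular, the sector condition is sufficient for complete Bernstein functions \cite{GT}.

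Each of these results constrains one of the two objects and leaves the other arbitrary. None of them decides whether \eqref{subord} is holomorphic for a given pair $(\psi,A)$. Moreover, the permanence question is raised in the introduction of \cite{GTY} also for differentiable semigroups and their subclasses, and to our knowledge that part of it has remained open.

Our main result determines the size of the resolvent of $\psi(A)$. Consider the curve
\begin{equation}\label{curve}
\Gamma_A:=\{r_A(y)+iy:\ y\in\R\},\qquad r_A(y):=\|(A-iy)^{-1}\|^{-1},
\end{equation}
where $r_A(y)=0$ if $iy\in\sigma(A)$. We prove in Theorem \ref{main} that
\begin{equation}\label{formula}
\|(\lambda+\psi(A))^{-1}\|\asymp\sup_{z\in\Gamma_A}\frac1{|\lambda+\psi(z)|},\qquad \re\lambda\ge0,
\end{equation}
if $X$ is a Hilbert space, or if $X$ is arbitrary and $\psi$ has a decreasing L\'evy density. The constants depend only on $\sup_{t\ge0}\|e^{-tA}\|$. So in this respect $A$ behaves like a normal operator with spectrum $\Gamma_A$.

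It follows that, in both cases, \eqref{subord} is holomorphic \emph{if and only if} $\psi(\Gamma_A)$ lies in a shifted sector of half-angle less than $\pi/2$. The two known reasons for holomorphy are the extreme cases in which $\Gamma_A$ lies in such a sector itself, and in which $\Gamma_A=i\R$. Criteria for polynomial smoothing and for polynomial decay follow as well. For $\psi(z)=1-e^{-z}$ and $\lambda=0$, formula \eqref{formula} is a quantitative form of the Gearhart--Pr\"uss theorem \cite{Gea}, \cite{Pr} for bounded semigroups. For this reason it cannot hold for all $\psi$ on all Banach spaces.

We then answer the question on differentiability, for all Bernstein functions and all Banach spaces. Theorem \ref{converse} is a converse of the theorem of Gomilko and Tomilov: a bounded semigroup which is not holomorphic has a subordinate which is not even eventually differentiable. Thus a class of differentiable semigroups can be stable under subordination only if all its members are holomorphic. Theorem \ref{diff} identifies the functions that do preserve differentiability. Unless $\psi$ has a drift, it must make \emph{every} bounded semigroup differentiable. In the two settings of \eqref{formula}, this happens exactly when $\psi e^{-t\psi}$ is bounded on $i\R$ for each $t>0$.

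The proof of \eqref{formula} uses only the Hille--Phillips calculus. We start from an approximate eigenvector of $\psi(A)$, show that its orbit under $(e^{-sA})_{s\ge0}$ survives for a time dictated by $\psi$, and extract an approximate eigenvector of $A$ from the orbit. On Hilbert spaces the extraction combines a cut-off orbit with Plancherel's theorem, a device familiar from proofs of the Gearhart--Pr\"uss theorem, see e.g.\ \cite{LMS} and \cite{HS}. On Banach spaces it uses a smoothing property of $\mu_t$. The method does not give the angle of holomorphy, and finding that angle for a given pair remains open.

\section{Preliminaries}

\subsection{Function theory}

The standard facts quoted here can be found in \cite[Chapters 3, 5 and 6]{SSV}. We write $\C_+$ for the open right half-plane, $\Sigma_\theta:=\{z\ne0:|\arg z|<\theta\}$, and $\|\nu\|$ for the total variation of a measure $\nu$ on $[0,\infty)$. The set of Bernstein functions is denoted by $\BF$.

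Each $\psi\in\BF$ extends continuously to $\overline{\C}_+$ by its L\'evy--Khintchine representation
\begin{equation}\label{LK}
\psi(z)=a+bz+\int_{0+}^\infty(1-e^{-sz})\,\gamma(ds).
\end{equation}
Here $a\ge0$, the number $b\ge0$ is the \emph{drift}, and the L\'evy measure $\gamma\ge0$ integrates $\min(1,s)$. We write $\psi\sim(a,b,\gamma)$. The measures $\mu_t$ are probabilities when $a=0$.

By concavity, and since $\min(1,s)\le2(1-e^{-s})$, for all $c,x\ge0$ we have
\begin{equation}\label{conc}
\psi(cx)\le\max(1,c)\psi(x),\qquad bx+\int_{0+}^\infty\min(1,xs)\,\gamma(ds)\le2\psi(x).
\end{equation}
It is also immediate from \eqref{LK} that for $x\ge0$ and $y\in\R$,
\begin{equation}\label{horiz}
\re\psi(x+iy)\ge\psi(x),\qquad|\psi(x+iy)-\psi(iy)|\le\psi(x).
\end{equation}
Hence, if $\re\lambda\ge0$,
\begin{equation}\label{three}
|\lambda+\psi(x+iy)|\le|\lambda+\psi(iy)|+\psi(x)\le3|\lambda+\psi(x+iy)|.
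\end{equation}

For $\kappa\ge1$, let $\BF_\kappa$ be the set of $\psi\in\BF$ such that $\gamma(ds)=k(s)\,ds$ and $k_0\le k\le\kappa k_0$ for some non-increasing function $k_0\ge0$. Complete Bernstein functions are those for which $k$ is completely monotone, so they belong to $\BF_1$. Put
\[
q(\rho):=\int_{0+}^\infty\min(1,\rho^2s^2)\,\gamma(ds),\qquad\rho\ge0.
\]
The function $q$ is continuous and increases from $0$ to $\gamma((0,\infty))$.

Our first proposition says that, for $\psi\in\BF_\kappa$ and large $tq(\rho)$, most of $\mu_t$ is smooth at the scale $1/\rho$. The proof uses Khinchin's representation of a decreasing density as a mixture of uniform ones, and Ball's cube slicing theorem \cite{Ball}. The latter states that if $\xi_j$ are independent and uniform on $[0,1]$, then the density of a finite sum $\sum l_j\xi_j$ does not exceed $\sqrt2\,(\sum l_j^2)^{-1/2}$.

\begin{prop}\label{smooth}
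Let $\psi\in\BF_\kappa$, $\psi(0)=0$, and $t,\rho>0$. Then there is a measure $\nu$ such that $0\le\nu\le\mu_t$,
\[
\|\mu_t-\nu\|\le\exp\Big(1-\frac{tq(\rho)}{2\kappa}\Big),\qquad\text{and}\qquad\|\nu*\delta_h-\nu\|\le3\rho h,\quad h>0.
\]
\end{prop}

\begin{proof}
We may take $k_0$ right-continuous. Let $\Lambda(dl):=-l\,dk_0(l)$. Since $k_0(\infty)=0$, Fubini's theorem gives, for Borel functions $f\ge0$,
\begin{equation}\label{khin}
\int_0^\infty f(s)k_0(s)\,ds=\int_{0+}^\infty\int_0^1f(l\xi)\,d\xi\,\Lambda(dl).
\end{equation}
Let $(l_j)$ be the points of a Poisson process with intensity $t\Lambda$, and let $(\xi_j)$ be independent uniform marks. By \eqref{khin}, the points $l_j\xi_j$ form a Poisson process with intensity $tk_0(s)\,ds$. So $\mu_t$ is the law of $S=Z+\sum l_j\xi_j$, where $Z\ge0$ is independent of the sum and accounts for the triple $(0,b,(k-k_0)\,ds)$.

Let $E$ be the event $\sum l_j^2>\rho^{-2}$, and define $\nu:=\mathbb P(E\cap\{S\in\cdot\})$. By Markov's inequality and Campbell's formula,
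\[
\|\mu_t-\nu\|=\mathbb P(E^c)\le e\,\mathbb E\,e^{-\rho^2\sum l_j^2}=\exp\Big(1-t\int_{0+}^\infty(1-e^{-\rho^2l^2})\,\Lambda(dl)\Big).
\]
The last integral is at least $\frac12\int\min(1,\rho^2l^2)\,\Lambda(dl)$, and by \eqref{khin} this is at least $q(\rho)/(2\kappa)$.

Now condition on a configuration $(l_j)$ in $E$. Some finite subfamily has $\sum l_j^2>\rho^{-2}$. The corresponding sum $\sum l_j\xi_j$ has a log-concave, hence unimodal, density $g\le\sqrt2\rho$. Therefore
\[
\|g(\cdot-h)-g\|_{L^1}\le2h\sup g\le3\rho h.
\]
The conditional law of $S$ is the convolution of $g$ with a probability measure, so it satisfies the same estimate. Integrating over $E$ completes the proof.
\end{proof}

The second proposition is the key to our results on differentiability. For $p\in\{1,2\}$ and a finite measure $\nu$ on $[0,\infty)$, let $\|\nu\|_p$ and $\|\nu\|_{p,\epsilon}$ be the norms of convolution by $\nu$ on $L^p(\R)$ and on $L^p(0,\epsilon)$, respectively. Both norms are submultiplicative and at most $\|\nu\|$. Moreover $\|\nu\|_1=\|\nu\|$, and $\|\nu\|_2$ is the supremum of the modulus of the Fourier transform of $\nu$.

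We will use the inequality
\begin{equation}\label{patch}
\|\nu\|_p\le2\|\nu\|_{p,\epsilon}+3|\nu|([\epsilon/2,\infty)).
\end{equation}
To see it, let $\nu_0$ be the restriction of $\nu$ to $[0,\epsilon/2)$, and cut $f\in L^p(\R)$ into pieces $f_j$ supported by consecutive intervals of length $\epsilon/2$. Then $\|\nu_0*f_j\|\le\|\nu_0\|_{p,\epsilon}\|f_j\|$, and the functions $\nu_0*f_j$ with $j$ of the same parity have disjoint supports. Hence $\|\nu_0\|_p\le2\|\nu_0\|_{p,\epsilon}$, and \eqref{patch} follows.

\begin{prop}\label{local}
Let $\psi\sim(0,0,\gamma)$ and $p\in\{1,2\}$. Suppose that for some $t,\epsilon>0$,
\[
\|\mu_{t+h}-\mu_t\|_{p,\epsilon}=O(h),\qquad h\to0+.
\]
Then $\|\mu_{t+h}-\mu_t\|_p=O(h^\theta)$ as $h\to0+$, for every $\theta<1$.
\end{prop}

\begin{proof}
For $\rho>0$, let $(\mu^1_s)$ and $(\mu^2_s)$ be the subordinators given by the restrictions of $\gamma$ to $(0,1/\rho]$ and to $(1/\rho,\infty)$. Then $\mu_s=\mu^1_s*\mu^2_s$. By dominated convergence, as $\rho\to\infty$,
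\[
N:=\gamma((1/\rho,\infty))=o(\rho),\qquad\int_{(0,1/\rho]}\sigma\,\gamma(d\sigma)\to0.
\]
The measure $\mu^2_t$ is the convolution exponential of a measure of norm at most $2Nt$. So it has a convolution inverse of norm at most $e^{2Nt}$. Also $\|\mu^2_h-\delta_0\|\le2Nh$.

Let $0<h\le1$ and put $\nu:=\mu^1_{t+h}-\mu^1_t$. Then
\begin{equation}\label{split}
\mu_{t+h}-\mu_t=\mu^2_t*\nu+R,\qquad\|R\|\le2Nh,
\end{equation}
with $R=\mu^2_t*\mu^1_{t+h}*(\mu^2_h-\delta_0)$. The assumption now gives
\[
\|\nu\|_{p,\epsilon}\le e^{2Nt}(C+2N)h,
\]
where $C$ does not depend on $\rho$ or $h$.

Next, $e^v-1\le2v$ on $[0,1]$. So for $s\le t+1$ and all large $\rho$,
\[
\mu^1_s([\epsilon/2,\infty))\le e^{-\rho\epsilon/2}\exp\Big(s\int_{(0,1/\rho]}(e^{\rho\sigma}-1)\,\gamma(d\sigma)\Big)\le e^{-\rho\epsilon/4}.
\]
Applying \eqref{patch} to $\nu$ and using \eqref{split} once more, we get
\[
\|\mu_{t+h}-\mu_t\|_p\le2e^{2Nt}(C+2N)h+6e^{-\rho\epsilon/4}+2Nh.
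\]
Choose $\rho=4\epsilon^{-1}\log(1/h)$. Then $N=o(\log(1/h))$, and the right-hand side is $h^{1-o(1)}$.
\end{proof}

\subsection{Functional calculus and regularity of semigroups}

From now on $X\ne\{0\}$ is a complex Banach space, $-A$ generates a bounded $C_0$-semigroup on $X$, and
\[
M:=\sup_{s\ge0}\|e^{-sA}\|.
\]
For a finite measure $\nu$ on $[0,\infty)$, the Hille--Phillips calculus defines the operator $\widehat\nu(A):=\int_0^\infty e^{-sA}\,\nu(ds)$, of norm at most $M\|\nu\|$. It commutes with $A$ and $\psi(A)$, and convolution of measures corresponds to composition of operators. In particular, $\|e^{-t\psi(A)}\|\le M$.

By Phillips' theorem \cite{Phil} (see also \cite[Theorem 12.6]{SSV}), $\dom(A)$ is a core for $\psi(A)$, and
\begin{equation}\label{phillips}
\psi(A)u=au+bAu+\int_{0+}^\infty(u-e^{-sA}u)\,\gamma(ds),\qquad u\in\dom(A).
\end{equation}

Let $-B$ be the generator of any bounded $C_0$-semigroup, and let $\re\lambda\ge0$. We set $\|(\lambda+B)^{-1}\|=\infty$ if $-\lambda\in\sigma(B)$. Boundary points of the spectrum are approximate eigenvalues, so in all cases
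\begin{equation}\label{lowerbd}
\|(\lambda+B)^{-1}\|^{-1}=\inf\{\|(\lambda+B)u\|:\ u\in\dom(B),\ \|u\|=1\}.
\end{equation}
In particular, the function $r_A$ in \eqref{curve} is finite and $1$-Lipschitz.

The semigroup $(e^{-tB})_{t\ge0}$ is \emph{sectorially bounded holomorphic} if it has a bounded holomorphic extension to some sector $\Sigma_\theta$. It is \emph{differentiable} if $e^{-tB}X\subset\dom(B)$ for every $t>0$, and \emph{eventually differentiable} if this holds for some $t$. We will use the following known criteria.

\begin{thm}\label{criteria}
Let $-B$ generate a bounded $C_0$-semigroup.
\begin{itemize}
\item[(i)] The semigroup is sectorially bounded holomorphic if and only if
\[
\sup_{\re\lambda>0}|\im\lambda|\,\|(\lambda+B)^{-1}\|<\infty,
\]
and if and only if it is differentiable and $\sup_{t>0}\|tBe^{-tB}\|<\infty$.
\item[(ii)] It is holomorphic if and only if $(e^{-t(1+B)})_{t\ge0}$ is sectorially bounded holomorphic.
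\item[(iii)] It is differentiable if $\|(1+i\tau+B)^{-1}\|\log|\tau|\to0$ as $|\tau|\to\infty$.
\end{itemize}
\end{thm}

Part (i) is \cite[Theorem II.4.6]{EN}. Part (ii) follows from (i) and Yosida's theorem, see \cite[Section 2.2]{GTY}. Part (iii) is \cite[Corollary 2.4.10]{Pazy}.

If $e^{-tB}X\subset\dom(B)$, then $Be^{-tB}$ is bounded, and so $\|e^{-(t+h)B}-e^{-tB}\|=O(h)$. The following standard converse is included for completeness.

\begin{prop}\label{holder}
Let $-B$ generate a bounded $C_0$-semigroup. If $\|e^{-(t+h)B}-e^{-tB}\|=O(h^\theta)$ as $h\to0+$ for some $t>0$ and $\theta>1/2$, then $e^{-2tB}X\subset\dom(B)$.
\end{prop}

\begin{proof}
Put $Q_h:=h^{-1}(1-e^{-hB})e^{-2tB}$. Then
\[
Q_h-Q_{2h}=(2h)^{-1}\big((1-e^{-hB})e^{-tB}\big)^2=O(h^{2\theta-1}),
\]
so $Q_{2^{-n}}$ converges in norm. Since $Q_hu=B\big(h^{-1}\int_0^he^{-(s+2t)B}u\,ds\big)$ and $B$ is closed, the assertion follows.
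\end{proof}

We close this section by showing that an approximate eigenvector of $\psi(A)$ has a long-lived orbit under the original semigroup.

\begin{prop}\label{persist}
Let $\psi\in\BF$, $\psi(0)=0$, $\re\lambda\ge0$ and $\eta>0$. Suppose that
\begin{equation}\label{approx}
u\in\dom(A),\qquad\|u\|=1,\qquad\|(\lambda+\psi(A))u\|\le\eta.
\end{equation}
Put $t_0:=(2M\eta)^{-1}$ and $K:=2M\log(4eM)$. Then
\begin{equation}\label{surv}
\re\lambda\le M\eta,\qquad\|e^{-t_0\psi(A)}u\|\ge1/2.
\end{equation}
Moreover, if $x>0$ and $\psi(x)\ge K\eta$, then $\|e^{-A/x}u\|\ge(4M)^{-1}$.
\end{prop}

\begin{proof}
The first inequality in \eqref{surv} follows from $\|(\lambda+\psi(A))^{-1}\|\le M/\re\lambda$. The second follows from $\|e^{-t_0\lambda}e^{-t_0\psi(A)}u-u\|\le t_0M\eta=1/2$.

By \eqref{bochner}, $\mu_{t_0}([0,1/x])\le e^{1-t_0\psi(x)}\le(4M)^{-1}$. Splitting the integral \eqref{subord} at $1/x$, we obtain
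\[
\tfrac12\le M\mu_{t_0}([0,1/x])+M\|e^{-A/x}u\|\le\tfrac14+M\|e^{-A/x}u\|.\qedhere
\]
\end{proof}

\section{Main results}

We begin with the precise form of \eqref{formula}. The curve $\Gamma_A$ is defined by \eqref{curve}.

\begin{thm}\label{main}
Let $-A$ generate a bounded $C_0$-semigroup on $X$, and let $\psi\in\BF$. Then
\begin{equation}\label{low}
\|(\lambda+\psi(A))^{-1}\|\ge\frac1{3M}\sup_{z\in\Gamma_A}\frac1{|\lambda+\psi(z)|},\qquad\re\lambda\ge0.
\end{equation}
Suppose in addition that one of the following conditions holds:
\begin{itemize}
\item[(i)] $X$ is a Hilbert space;
\item[(ii)] $\psi\in\BF_\kappa$ for some $\kappa\ge1$;
\item[(iii)] $(e^{-sA})_{s\ge0}$ is differentiable and $Y:=\sup_{s>0}\|sAe^{-sA}\|<\infty$.
\end{itemize}
Then
\begin{equation}\label{up}
\|(\lambda+\psi(A))^{-1}\|\le C\sup_{z\in\Gamma_A}\frac1{|\lambda+\psi(z)|},\qquad\re\lambda\ge0.
\end{equation}
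One can take $C=106M^4\log(4eM)$ in case \textup{(i)}. In case \textup{(ii)} the constant $C$ depends only on $M$ and $\kappa$, and in case \textup{(iii)} only on $M$ and $Y$.
\end{thm}

\begin{proof}
To prove \eqref{low}, fix $y\in\R$ and $x>r_A(y)$, and put $z=x+iy$. By \eqref{lowerbd} there is a unit vector $u\in\dom(A)$ with $\|(A-iy)u\|\le x$. Then $\|(A-z)u\|\le2x$, and
\[
\|e^{-sz}u-e^{-sA}u\|=\Big\|\int_0^se^{-(s-\sigma)z}e^{-\sigma A}(A-z)u\,d\sigma\Big\|\le2M(1-e^{-sx}).
\]
So \eqref{LK} and \eqref{phillips} give $\|\psi(A)u-\psi(z)u\|\le2M\psi(x)$. By \eqref{horiz} we have $\psi(x)\le|\lambda+\psi(z)|$, and therefore
\[
\|(\lambda+\psi(A))u\|\le3M|\lambda+\psi(z)|.
\]
Letting $x$ decrease to $r_A(y)$, we obtain \eqref{low}.

We turn to \eqref{up}. Replacing $(\lambda,\psi)$ by $(\lambda+a,\psi-a)$ changes neither side, so we assume that $a=0$. Let $\eta>\|(\lambda+\psi(A))^{-1}\|^{-1}$. As $\dom(A)$ is a core for $\psi(A)$, there is a vector $u$ satisfying \eqref{approx}. It suffices to find a point $z$ such that
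\begin{equation}\label{goal}
z\in\Gamma_A,\qquad|\lambda+\psi(z)|\le C\eta.
\end{equation}
We keep the notation $t_0$ and $K$ from Proposition \ref{persist}. Below, $C$ stands for various constants with the dependence allowed in the statement.

\emph{Step 1: a small L\'evy measure.} Suppose that $\gamma((0,\infty))\le L\eta$ for some $L\ge1$. Then
\[
\|(\lambda+bA)u\|\le3ML\eta,\qquad|\psi(z)-bz|\le2L\eta,\quad z\in\overline{\C}_+.
\]
If $b=0$, then $|\lambda|\le3ML\eta$, and any $z\in\Gamma_A$ will do. If $b>0$, put $y=-\im\lambda/b$, so that $\lambda+bA=\re\lambda+b(A-iy)$. By \eqref{surv}, $b\,r_A(y)\le4ML\eta$. For $z=r_A(y)+iy$ we get
\[
|\lambda+\psi(z)|\le\re\lambda+b\,r_A(y)+2L\eta\le7ML\eta.
\]
Thus \eqref{goal} holds with $C=7ML$ in either case.

\emph{Step 2: case \textup{(i)}.} By Step 1 we may assume that $\gamma((0,\infty))>K\eta$. Then there is $x>0$ with $\psi(x)=K\eta$. Proposition \ref{persist} implies that
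\[
\|e^{-sA}u\|\ge(4M^2)^{-1},\qquad0\le s\le1/x.
\]
Let $\phi(s):=\max(0,1-|2xs-1|)$, $s\in\R$. This function is supported by $[0,1/x]$. With $\|\cdot\|_2$ denoting the $L^2$-norm on $\R$, it satisfies
\[
\|\phi'\|_2\le4x\|\phi\|_2,\qquad\|\phi-\phi(\cdot+\sigma)\|_2\le4\min(1,x\sigma)\|\phi\|_2,\quad\sigma>0.
\]
Put $w(s):=e^{-sA}u$ for $s\ge0$ and $w(s):=0$ for $s<0$, and let $U:=\phi w$. Then $U$ is a compactly supported Lipschitz function with values in $X$, it is continuous with values in $\dom(A)$, and
\begin{equation}\label{Ubig}
\|\phi\|_2\le4M^2\|U\|_2.
\end{equation}
Let $\mathcal FU(y):=(2\pi)^{-1/2}\int_\R e^{iys}U(s)\,ds$. Since $U'+AU=\phi'w$, we have $(A-iy)\mathcal FU(y)=\mathcal F(\phi'w)(y)$. By \eqref{lowerbd} and Plancherel's theorem,
\begin{equation}\label{first}
\|r_A\,\mathcal FU\|_2\le\|\phi'w\|_2\le4Mx\|\phi\|_2.
\end{equation}

Next consider
\[
V:=\lambda U-bU'+\int_{0+}^\infty\big(U-U(\cdot+\sigma)\big)\,\gamma(d\sigma),
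\]
where the integral is a Bochner integral in $L^2(\R;X)$. By \eqref{LK},
\[
\mathcal FV(y)=(\lambda+\psi(iy))\mathcal FU(y).
\]
On the other hand, for $s\in\R$ and $\sigma>0$,
\[
U(s)-U(s+\sigma)=\phi(s)e^{-sA}(u-e^{-\sigma A}u)+\big(\phi(s)-\phi(s+\sigma)\big)w(s+\sigma),
\]
where terms containing $\phi(s)e^{-sA}$ are read as zero for $s<0$. So \eqref{phillips} gives
\[
V=\phi\,e^{-\,\cdot\,A}(\lambda+\psi(A))u-b\phi'w+\int_{0+}^\infty\big(\phi-\phi(\cdot+\sigma)\big)w(\cdot+\sigma)\,\gamma(d\sigma).
\]
Using \eqref{conc} and $\eta\le\psi(x)$, we obtain
\begin{equation}\label{second}
\|(\lambda+\psi(i\,\cdot))\mathcal FU\|_2=\|V\|_2\le M(\eta+8\psi(x))\|\phi\|_2\le9M\psi(x)\|\phi\|_2.
\end{equation}

Define
\[
G(y):=\frac{r_A(y)}x+\frac{|\lambda+\psi(iy)|}{\psi(x)}.
\]
By \eqref{Ubig}, \eqref{first} and \eqref{second}, $\|G\,\mathcal FU\|_2\le52M^3\|\mathcal FU\|_2$. As $U\ne0$, there is $y\in\R$ with $G(y)\le52M^3$. For $z=r_A(y)+iy$, the inequalities \eqref{three} and \eqref{conc} yield
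\[
|\lambda+\psi(z)|\le(G(y)+1)\psi(x)\le53M^3K\eta.
\]
This is \eqref{goal} with the stated constant.

\emph{Step 3: case \textup{(ii)}.} Let $K':=8\kappa M\log(8eM)$. By Step 1 we may assume that $\gamma((0,\infty))>K'\eta$, and then there is $\rho>0$ with $q(\rho)=K'\eta$. Proposition \ref{smooth}, applied with $t=t_0/2$, provides a measure $0\le\nu\le\mu_{t_0/2}$ such that
\[
\|\mu_{t_0/2}-\nu\|\le(8M)^{-1},\qquad\|(1-e^{-hA})\widehat\nu(A)\|\le3M\rho h,\quad h>0.
\]
The second estimate gives $\|A\widehat\nu(A)f\|\le3M\rho\|f\|$ for $f\in\dom(A)$. Since $A$ is closed and densely defined, $\widehat\nu(A)X\subset\dom(A)$ and $\|A\widehat\nu(A)\|\le3M\rho$.

Put $v:=\widehat\nu(A)^2u\in\dom(A^2)$. We have $\|\mu_{t_0}-\nu*\nu\|\le(4M)^{-1}$, so \eqref{surv} and \eqref{approx} imply that
\begin{equation}\label{v}
\begin{gathered}
\tfrac14\le\|v\|\le M,\qquad\|(\lambda+\psi(A))v\|\le M\eta,\\
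\|Av\|\le3M^2\rho,\qquad\|A^2v\|\le9M^2\rho^2.
\end{gathered}
\end{equation}

On such a vector, $\psi(A)$ acts almost as a multiple of $A$. Indeed, let
\[
b_\rho:=b+\int_{(0,1/\rho]}s\,\gamma(ds).
\]
In \eqref{phillips}, use $\|v-e^{-sA}v-sAv\|\le Ms^2\|A^2v\|/2$ for $s\le1/\rho$, and $\|v-e^{-sA}v\|\le2M\|v\|$ for $s>1/\rho$. This gives $\|\psi(A)v-b_\rho Av\|\le Cq(\rho)$. The same argument for scalars gives
\begin{equation}\label{taylor}
|\psi(z)-b_\rho z|\le(2+|z|^2\rho^{-2})q(\rho),\qquad z\in\overline{\C}_+.
\end{equation}
Since $q(\rho)=K'\eta$, it follows from \eqref{v} that
\begin{equation}\label{lin}
\|(\lambda+b_\rho A)v\|\le C\eta,\qquad\text{and hence}\qquad|\lambda|\le C(\eta+b_\rho\rho).
\end{equation}

If $b_\rho\rho\le\eta$, take $z=r_A(0)$. Then $z\le\|Av\|/\|v\|\le12M^2\rho$ and $|\lambda|\le C\eta$, so \eqref{goal} follows from \eqref{taylor}.

If $b_\rho\rho>\eta$, take $y=-\im\lambda/b_\rho$ and $z=r_A(y)+iy$. By \eqref{lin}, $|y|\le C\rho$. Moreover $\lambda+b_\rho A=\re\lambda+b_\rho(A-iy)$, so \eqref{lin}, \eqref{v} and \eqref{surv} give $b_\rho r_A(y)\le C\eta$. In particular $|z|\le C\rho$. By \eqref{taylor},
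\[
|\lambda+\psi(z)|\le\re\lambda+b_\rho r_A(y)+Cq(\rho)\le C\eta.
\]

\emph{Step 4: case \textup{(iii)}.} As in Step 2, we may choose $x>0$ with $\psi(x)=K\eta$. Put $v:=e^{-A/x}u$. Then
\[
(4M)^{-1}\le\|v\|\le M,\qquad\|Av\|\le Yx,\qquad\|(\lambda+\psi(A))v\|\le M\eta.
\]
Since $\|v-e^{-sA}v\|\le C\min(1,xs)$, the relations \eqref{phillips} and \eqref{conc} give $\|\psi(A)v\|\le C\psi(x)$. Hence $|\lambda|\le C\eta$. Also $r_A(0)\le4MYx$, so $\psi(r_A(0))\le C\eta$ by \eqref{conc}. Thus \eqref{goal} holds with $z=r_A(0)$.
\end{proof}

\begin{rem}
In case (iii) the proof shows that $\|\lambda(\lambda+\psi(A))^{-1}\|$ is bounded on $\C_+$. This is the permanence of sectorially bounded holomorphy proved in \cite{GT} and \cite{GTY}. We included that case to show that the known theorem fits the same formula.

Some assumption is needed for \eqref{up}, as an example from \cite{GVW} shows. Let $e^{-sA}$ be the left shift on $C_0([0,\infty))\cap L^1([0,\infty),e^s\,ds)$, equipped with the sum of the two norms. The Laplace formula gives $\|(\lambda+A)^{-1}\|\le2$ on $\C_+$, so $r_A\ge1/2$. Hence $\psi(z)=1-e^{-z}$ is bounded away from zero on $\Gamma_A$. However, $\psi(A)=1-e^{-A}$ is not invertible. Its approximate null vectors are sums of very narrow bumps at the integers $0<j<2n$, with heights $1-|j-n|/n$.
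\end{rem}

We can now decide when a given subordinated semigroup is holomorphic.

\begin{cor}\label{holo}
Let $-A$ generate a bounded $C_0$-semigroup on $X$. Suppose that $X$ is a Hilbert space and $\psi\in\BF$, or that $X$ is arbitrary and $\psi\in\BF_\kappa$ for some $\kappa$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $(e^{-t\psi(A)})_{t\ge0}$ is holomorphic;
\item[(ii)] $1+\psi(\Gamma_A)\subset\overline\Sigma_\theta$ for some $\theta<\pi/2$;
\item[(iii)] there is $C>0$ such that
\begin{equation}\label{holcrit}
|\psi(iy)|\le C\big(1+\re\psi(iy)+\psi(r_A(y))\big),\qquad y\in\R.
\end{equation}
\end{itemize}
The semigroup is sectorially bounded holomorphic if and only if $\psi(\Gamma_A)\subset\overline\Sigma_\theta$ for some $\theta<\pi/2$. These conditions are necessary for every Banach space $X$ and every $\psi\in\BF$.
\end{cor}

\begin{proof}
By Theorems \ref{criteria}(i) and \ref{main}, the semigroup is sectorially bounded holomorphic if and only if there is $c>0$ such that
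\[
|\lambda+\zeta|\ge c|\im\lambda|,\qquad\re\lambda>0,\quad\zeta\in\psi(\Gamma_A).
\]
Only \eqref{low} is needed for the necessity of this condition. Letting $\lambda\to-i\im\zeta$, we see that the condition implies $\re\zeta\ge c|\im\zeta|$. Conversely, $|\lambda+\zeta|\ge|\lambda|\cos\theta$ for $\zeta\in\overline\Sigma_\theta$. This proves the assertion on sectorial boundedness.

Applying it to $1+\psi$ and using Theorem \ref{criteria}(ii), we get the equivalence of (i) and (ii). Finally, if $z=x+iy$ with $x\ge0$, then \eqref{horiz} gives
\[
\re\psi(z)\le\re\psi(iy)+\psi(x)\le3\re\psi(z),\qquad|\psi(z)-\psi(iy)|\le\re\psi(z).
\]
So (ii) and (iii) are equivalent.
\end{proof}

In particular, the sector condition of Carasso and Kato is sufficient for all bounded semigroups in the two settings of the corollary. Apart from the angle, this extends the result of \cite{GT} on complete Bernstein functions. On Hilbert spaces this special case can also be deduced from the Besov calculus of \cite{BGT21}.

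Theorem \ref{main} applies equally to other properties that can be read off from the resolvent on the imaginary axis.

\begin{cor}\label{poly}
Under the assumptions of Corollary \ref{holo}, let $-\infty<\beta\le1$. Then
\[
\sup_{\tau\in\R}(1+|\tau|)^\beta\|(i\tau+\psi(A))^{-1}\|<\infty
\]
if and only if
\begin{equation}\label{polycrit}
\inf_{z\in\Gamma_A}(1+|\im\psi(z)|)^{-\beta}\re\psi(z)>0.
\end{equation}
\end{cor}

\begin{proof}
Let $\zeta\in\psi(\Gamma_A)$. Necessity follows from \eqref{low} with $\lambda=-i\im\zeta$.

For sufficiency, by \eqref{up} we need $|i\tau+\zeta|\ge c(1+|\tau|)^\beta$. This is clear if $|\tau+\im\zeta|\ge(1+|\tau|)/2$. Otherwise the ratio $(1+|\im\zeta|)/(1+|\tau|)$ lies between $1/2$ and $3/2$, and \eqref{polycrit} applies.
\end{proof}

We mention two uses of this corollary. By \cite{CP}, the estimate $\|\psi(A)e^{-t\psi(A)}\|=O(t^{-N})$, $t\to0+$, holds for some $N$ exactly when the resolvent decays polynomially on a vertical line. So it holds exactly when $1+\psi$ satisfies \eqref{polycrit} for some $\beta>0$. If $X$ is a Hilbert space and $\beta<0$, then by \cite{BD} and \cite{BT} condition \eqref{polycrit} is equivalent to
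\[
\|e^{-t\psi(A)}(1+\psi(A))^{-1}\|=O(t^{1/\beta}),\qquad t\to\infty.
\]

We now come to differentiable semigroups. The next theorem shows that, in the absence of holomorphy, no modulus of continuity in the operator norm survives all subordinations. The last step of its proof is the argument behind the holomorphy criterion of Kato \cite{Kato}.

\begin{thm}\label{converse}
Let $-A$ generate a bounded $C_0$-semigroup on a Banach space $X$, and suppose that this semigroup is not holomorphic. Let $\omega:(0,1]\to(0,\infty)$ satisfy $\omega(0+)=0$. Then there is a complete Bernstein function $\psi$ without drift such that
\begin{equation}\label{rough}
\sup_{0<h\le1}\frac{\|e^{-(t+h)\psi(A)}-e^{-t\psi(A)}\|}{\omega(h)}=\infty\qquad\text{for every }t\ge0.
\end{equation}
Consequently, a bounded $C_0$-semigroup is holomorphic if and only if all its subordinates are eventually differentiable.
\end{thm}

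\begin{proof}
Let $P$ be the closed cone of non-negative sequences in $\ell^1(\mathbb N)$. For $c\in P$ put
\[
\psi_c(z):=\sum_{j\ge1}c_j\frac{jz}{j+z}.
\]
This is a complete Bernstein function without drift, with L\'evy density $\sum c_jj^2e^{-js}$. For $u\in\dom(A)$, \eqref{phillips} gives $\psi_c(A)u=\sum c_jj(j+A)^{-1}Au$. Duhamel's formula then yields
\[
\|e^{-t\psi_c(A)}u-e^{-t\psi_{c'}(A)}u\|\le tM^3\|c-c'\|_{\ell^1}\|Au\|.
\]
So $c\mapsto e^{-t\psi_c(A)}$ is strongly continuous, and the sets
\[
F_n:=\{c\in P:\ \|e^{-(n+h)\psi_c(A)}-e^{-n\psi_c(A)}\|\le n\omega(h)\ \text{for all}\ 0<h\le1\}
\]
are closed.

Suppose that no $\psi_c$ satisfies \eqref{rough}. Then the sets $F_n$, $n\in\mathbb N$, cover $P$. By Baire's theorem some $F_n$ has an interior point $c$ relative to $P$, and we may take $c$ finitely supported. Then $B:=\psi_c(A)$ is bounded. Moreover, if $(e_j)$ are the unit vectors, there is $\epsilon_0>0$ such that $c+\epsilon e_j\in F_n$ for all $j$ and all $0<\epsilon<\epsilon_0$.

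The operators $jA(j+A)^{-1}$ are the Yosida approximations of $A$, so the corresponding semigroups converge strongly to $(e^{-sA})_{s\ge0}$. Letting $j\to\infty$, we obtain
\[
\|e^{-(n+h)B}e^{-(n+h)\epsilon A}-e^{-nB}e^{-n\epsilon A}\|\le n\omega(h).
\]
Multiplication by $e^{nB}$ gives
\[
\|e^{-(n+h)\epsilon A}-e^{-n\epsilon A}\|\le ne^{n\|B\|}\omega(h)+M\|e^{-hB}-1\|,\qquad0<\epsilon<\epsilon_0.
\]
Fix $h>0$ so small that the right-hand side is at most $1$.

By Corollary \ref{holo} with $\psi(z)=z$, there are real numbers $y_k$ and unit vectors $u_k\in\dom(A)$ such that $|y_k|\to\infty$ and $\|(A-iy_k)u_k\|=o(|y_k|)$. Put $\epsilon_k:=\pi/(h|y_k|)$. For fixed $s\ge0$,
\[
\|e^{-s\epsilon_kA}u_k-e^{-is\epsilon_ky_k}u_k\|\le Ms\epsilon_k\|(A-iy_k)u_k\|\to0.
\]
Since $e^{-ih\epsilon_ky_k}=-1$, it follows that $\|(e^{-(n+h)\epsilon_kA}-e^{-n\epsilon_kA})u_k\|\to2$. This contradiction proves \eqref{rough}.

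For the last assertion, take $\omega(h)=h$ in one direction, and use the permanence theorem of \cite{GT} in the other.
\end{proof}

It remains to find the individual functions that respect differentiability. We say that $\psi$ \emph{preserves differentiability} on a class of spaces if $(e^{-t\psi(A)})_{t\ge0}$ is differentiable for every bounded differentiable $C_0$-semigroup $(e^{-tA})_{t\ge0}$ on a space of that class. We say that $\psi$ \emph{creates differentiability} on the class if this holds for every bounded $C_0$-semigroup on such a space. The proof below uses a direct sum of bounded blocks, a type of construction that goes back to Zabczyk \cite{Zab}.

\begin{thm}\label{diff}
Let $\psi\sim(a,b,\gamma)$ be a Bernstein function. If $b>0$, then $\psi$ preserves differentiability on Banach spaces. If $b=0$, then the following statements hold.
\begin{itemize}
\item[(i)] The function $\psi$ preserves differentiability on Banach spaces if and only if it creates differentiability on them, and if and only if
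\begin{equation}\label{TV}
\|\mu_{t+h}-\mu_t\|=O(h),\quad h\to0+,\qquad\text{for every }t>0.
\end{equation}
\item[(ii)] The function $\psi$ preserves differentiability on Hilbert spaces if and only if it creates differentiability on them, and if and only if
\begin{equation}\label{E}
\sup_{y\in\R}|\psi(iy)|\,e^{-t\re\psi(iy)}<\infty\qquad\text{for every }t>0.
\end{equation}
\item[(iii)] If $\psi\in\BF_\kappa$ for some $\kappa$, in particular if $\psi$ is complete, then all the conditions in \textup{(i)} and \textup{(ii)} are equivalent.
\end{itemize}
\end{thm}

\begin{proof}
Let $b>0$ and $\psi_0(z):=\psi(z)-bz$. Then $e^{-t\psi(A)}=e^{-tbA}e^{-t\psi_0(A)}$. If $(e^{-tA})_{t\ge0}$ is differentiable, this operator maps $X$ into $\dom(A)\subset\dom(\psi(A))$ for every $t>0$.

From now on let $b=0$. None of the conditions depends on $a$, so we also assume that $a=0$.

If \eqref{TV} holds, then $\|e^{-(t+h)\psi(A)}-e^{-t\psi(A)}\|=O(h)$ for every $A$ and every $t>0$. By Proposition \ref{holder}, $\psi$ creates differentiability on Banach spaces.

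Suppose that \eqref{E} holds, and that either $X$ is a Hilbert space or $\psi\in\BF_\kappa$. For each $t>0$ there is $C_t$ such that $\re\psi(iy)\ge t^{-1}\log|\psi(iy)|-C_t$ for all $y$. Considering separately the cases $|\psi(iy)|\le|\tau|/2$ and $|\psi(iy)|>|\tau|/2$, we get
\[
\inf_{y\in\R}|1+i\tau+\psi(iy)|\ge\min\big(|\tau|/2,\ t^{-1}\log(|\tau|/2)-C_t\big).
\]
Since $t$ is arbitrary, \eqref{three} and \eqref{up} imply that
\[
\|(1+i\tau+\psi(A))^{-1}\|\log|\tau|\to0,\qquad|\tau|\to\infty.
\]
By Theorem \ref{criteria}(iii), $(e^{-t\psi(A)})_{t\ge0}$ is differentiable.

To finish the proof, it is enough to establish the following claim for $p\in\{1,2\}$: \emph{if $\psi$ preserves differentiability on $L^p(0,1)$, then $\|\mu_{2t+h}-\mu_{2t}\|_p=O(h)$ for every $t>0$.} Indeed, for $p=1$ the conclusion is \eqref{TV}. For $p=2$ it gives \eqref{E} on dividing by $h$ and letting $h\to0+$. This yields (i) and (ii). In (iii), preservation on Banach spaces implies \eqref{E} by (ii), and we have just seen that \eqref{E} implies creation on Banach spaces.

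Suppose that the conclusion of the claim fails for some $t>0$. Convolution by $(\mu_s)_{s\ge0}$ is a bounded $C_0$-semigroup on $L^p(\R)$. So Propositions \ref{local} and \ref{holder} show that, for every $\epsilon>0$, the norm $\|\mu_{t+h}-\mu_t\|_{p,\epsilon}$ is not $O(h)$.

Let $\epsilon_k:=2^{-k}$, $k\ge1$, and let $-D_k$ be the generator of the right shift on $L^p(0,\epsilon_k)$. Then $\widehat\nu(D_k)$ is convolution by $\nu$ on that space. Hence there are $h_k\in(0,1]$ with
\[
\|e^{-(t+h_k)\psi(D_k)}-e^{-t\psi(D_k)}\|>kh_k.
\]
Consider the Yosida approximations $A_{k,n}:=nD_k(n+D_k)^{-1}$. They satisfy $\|A_{k,n}\|\le2n$, the semigroups $(e^{-sA_{k,n}})_{s\ge0}$ are positive and contractive, and they converge strongly to $(e^{-sD_k})_{s\ge0}$ as $n\to\infty$. By \eqref{subord} and dominated convergence, the subordinated semigroups converge strongly too. So we can choose $n_k$ such that $A_k:=A_{k,n_k}$ satisfies
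\begin{equation}\label{blocks}
\|e^{-(t+h_k)\psi(A_k)}-e^{-t\psi(A_k)}\|>kh_k.
\end{equation}

Let $A:=\bigoplus_kA_k$ act on the $\ell^p$-sum of the spaces $L^p(0,\epsilon_k)$, which we identify with $L^p(0,1)$. Then $-A$ generates a positive contraction $C_0$-semigroup. By \eqref{blocks}, $e^{-t\psi(A)}$ does not map $L^p(0,1)$ into $\dom(\psi(A))$.

It remains to check that $(e^{-sA})_{s\ge0}$ is differentiable. Fix $k$, write $n=n_k$, and let $(\pi_s)_{s\ge0}$ be the subordinator of $nz/(n+z)$. Then $e^{-sA_k}=\widehat\pi_s(D_k)$, and $e^{-\sigma D_k}=0$ for $\sigma\ge\epsilon_k$. Using \eqref{bochner} at $x=n$, we get for $s\ge4\epsilon_k$
\[
\|A_ke^{-sA_k}\|\le2n\,\pi_s([0,\epsilon_k])\le2ne^{n\epsilon_k-ns/2}\le2ne^{-ns/4}\le3/s.
\]
For a fixed $s>0$ this covers all but finitely many $k$, and each $A_k$ is bounded. Thus $\sup_k\|A_ke^{-sA_k}\|<\infty$ for every $s>0$, and $(e^{-sA})_{s\ge0}$ is differentiable. So $\psi$ does not preserve differentiability on $L^p(0,1)$, which proves the claim.
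\end{proof}

We finish with two examples showing that both possibilities in Theorem \ref{diff} occur among complete Bernstein functions without drift.

\begin{example}
$a)$ Let $\psi(z)=z/\log(1+z)$. As $|y|\to\infty$,
\[
|\psi(iy)|\sim\psi(|y|)\sim\frac{|y|}{\log|y|},\qquad\re\psi(iy)\sim\frac{\pi|y|}{2\log^2|y|}.
\]
So \eqref{E} holds, and $\psi$ makes every bounded $C_0$-semigroup on every Banach space differentiable. On the other hand, \eqref{holcrit} forces $r_A(y)\ge c|y|$ for large $|y|$. Hence $(e^{-t\psi(A)})_{t\ge0}$ is holomorphic only if $(e^{-tA})_{t\ge0}$ already is.

$b)$ Let $a_1=2$, $a_{k+1}=\exp(a_k^2)$, and
\[
\psi(z)=\sum_{k\ge1}\frac{a_kz}{z+a_k^2}.
\]
For $y_k=a_k^{3/2}$, $k\ge2$, we have
\[
\im\psi(iy_k)\ge\tfrac12a_k^{1/2}=\tfrac12\exp(a_{k-1}^2/2)
\]
and
\[
\re\psi(iy_k)\le\sum_{j<k}a_j+1+\sum_{j>k}(a_k/a_j)^3\le2a_{k-1}+2.
\]
So the supremum in \eqref{E} is infinite for every $t>0$. By the proof of Theorem \ref{diff}, there is a differentiable positive contraction semigroup on $L^2(0,1)$ whose subordinate via $\psi$ is not differentiable.
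\end{example}

\end{document}
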